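# Universal large time dynamics for a nonlinear fractional diffusion equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that global solutions to $\partial_tu+(-\Delta)^{\theta/2}u=|u|^{p-1}u$ with smooth compactly supported data need not have an asymptotic profile. For every $0<\theta<2$, in high dimensions and for $p$ slightly below the Sobolev exponent, rescaled solutions follow the orbits of any prescribed hyperbolic set for all time, and their sup norm can trace any bounded Lipschitz signal. For $\theta=2$ a Lyapunov functional excludes such behavior.

## 1. Introduction

We study the large time behavior of global solutions to the Cauchy problem
$$
\partial_tu+(-\Delta)^{\frac\theta2}u=|u|^{p-1}u\quad\text{in }\mathbb R^N\times(0,\infty),\qquad u(\cdot,0)=\varphi\in C_c^\infty(\mathbb R^N),\tag{1.1}
$$
where $0<\theta<2$, $N\ge2$ and
$$1+\frac\theta N<p<p_*:=\frac{N+\theta}{N-\theta}.$$
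If
$$\|u(t)\|_\infty=O(t^{-N/\theta}),\tag{1.2}$$
then $u$ is asymptotic to a multiple of the fundamental solution. Higher order expansions of such solutions were developed in [IKK, IKM] and refined by Ishige and Kawakami [IK]. These results leave open what a global solution does when (1.2) fails. The natural object is then the rescaled solution
$$
v(y,\tau):=(1+t)^{\frac1{p-1}}u\big((1+t)^{\frac1\theta}y,t\big),\qquad\tau:=\log(1+t).\tag{1.3}
$$
It solves an autonomous equation whose steady states are the self-similar profiles.

For $\theta=2$ the answer is classical. The weighted energy of Escobedo and Kavian [EK] is a Lyapunov functional for $v$. Kavian [Kav] used it to show that, for global solutions with rapidly decaying data of arbitrary sign, $v$ approaches the set of steady states. Kawanago [Kaw] classified the nonnegative solutions completely. For $\theta<2$ this energy has no evident counterpart. (See [DSWW, SWWY] for the related problem in backward variables.)

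In this paper we show that the classical picture fails for every $\theta<2$, and that arbitrarily complicated dynamics occur instead. We write $\langle y\rangle:=(1+|y|^2)^{1/2}$ and $n:=N-\theta$, and denote by $C_0$ the space of continuous functions vanishing at infinity. "For large $N$ and $p$ close to $p_*$" means: there is $N_0$ such that, for every $N\ge N_0$, the assertion holds for all $p$ in an interval $(p_0(N),p_*)$. An *$\eta$-time change* is a $C^1$ function $\varsigma$ on $[0,\infty)$ with $\varsigma(0)=0$ and $|\varsigma'-1|\le\eta$.

**Theorem 1.1.** *Let $0<\theta<2$ and $0<\eta<1$. For large $N$ and $p$ close to $p_*$ there exist $a\in\mathbb R$ and $b,c>0$ with the following property. For every $1$-Lipschitz function $\psi:[0,\infty)\to[0,1]$ there exist $\varphi\in C_c^\infty(\mathbb R^N)$ and an $\eta$-time change $\varsigma$ such that the solution to (1.1) is global and*
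$$
\Big|\log\Big[(1+t)^{\frac1{p-1}}\|u(t)\|_\infty\Big]-a-b\,\psi\big(\varsigma(c\log(1+t))\big)\Big|\le\eta b\qquad\text{for all }t\ge0.
$$

The equation and the constants $a,b,c$ do not depend on $\psi$.

**Corollary 1.1.** *Let $0<\theta<2$. For large $N$ and $p$ close to $p_*$, problem (1.1) has a global solution such that $\{v(\tau)\}_{\tau\ge0}$ is relatively compact in $C_0$ and its $\omega$-limit set contains no steady state. In particular, no continuous functional on this set decreases strictly along all nonstationary orbits.*

Both statements follow from the next theorem. By a hyperbolic set we mean a compact invariant set without equilibria that has a uniformly hyperbolic splitting $\mathbb RX\oplus E^u\oplus E^s$.

**Theorem 1.2.** *Let $0<\theta<2$ and $0<\eta<1$. Let $X$ be a smooth vector field on $\mathbb R^d$, $K$ a closed ball, $H\in C(K)$, and $\Lambda\subset\operatorname{int}K$ a possibly empty hyperbolic set of $X$. For large $N$ and $p$ close to $p_*$ there exist $a\in\mathbb R$, $b,c,C>0$, a set*
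$$\mathcal B\subset\{v\in C_0:|v(y)|\le C\langle y\rangle^{-3n/4}\}$$
*and a continuous map $\pi:\mathcal B\to K$ such that*
$$\big|\log\|v\|_\infty-a-bH(\pi(v))\big|\le\eta b,\qquad v\in\mathcal B,\tag{1.4}$$
*and the following holds. Call a path $x:[0,\infty)\to K$ realized if some global solution to (1.1) satisfies $v(\tau)\in\mathcal B$ and $\pi(v(\tau))=x(c\tau)$ for all $\tau\ge0$.*

(a) *If $X$ points strictly inward on $\partial K$, then every point of $K$ is the initial point of a realized $C^1$ path with $|x'-X(x)|\le\eta$.*

(b) *For every orbit $x_*$ in $\Lambda$ there exist a realized path $x$ and an $\eta$-time change $\varsigma$ with $\sup_{\tau\ge0}|x(\tau)-x_*(\varsigma(\tau))|\le\eta$.*

Our solutions change sign and are found by shooting along unstable directions. We make no claim about nonnegative solutions, generic data or low dimensions, and we do not estimate $N_0$, $b$ or $c$.

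Irregular large time behavior of diffusion equations is known when the irregularity is stored in a slowly decaying tail of the initial function [VZ, CDW, PY]. Arbitrary dynamics have also been realized by designing variable coefficients, forces, potentials or metrics [P, V, T, TL]. In (1.1) the data have compact support, and only the two numbers $N$ and $p$ are at our disposal in the equation.

The proof has three steps.

1. For $p$ close to $p_*$ we consider solutions close to a sum of Sobolev bubbles, and derive a particle system for their scales and centers. The reduced energy is of the type in [BLR]. The analysis follows the pattern of the gluing constructions [CDM, MSWZZ] for critical equations (see also [KM]), with a Brouwer argument as in [CMM].
2. The interaction of two particles is the $n/2$-th power of a geometric quantity. As $N\to\infty$ it becomes a rigid constraint, and the particle system becomes a linkage with friction.
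3. A bubble of scale $\mu$ has friction coefficient $\mu^{\theta-2}$. Hence the drift produced by (1.3) is not a conservative force when $\theta\ne2$. We use this to build a linkage with a degenerate equilibrium whose unfolding contains every affine perturbation of a fixed quadratic field. The passage from such families to arbitrary fields uses an idea of Vakulenko [V].

Section 2 contains preliminary lemmas. Sections 3, 4 and 5 carry out the three steps. In Section 6 we prove the theorems.

## 2. Preliminaries

Throughout, $n\ge20$, $A:=(-\Delta)^{\theta/2}$, $f(u):=|u|^{p-1}u$, and $(\cdot,\cdot)$ is the $L^2$ product. In estimates, $C$ and $c$ denote positive constants.

By standard semigroup theory, (1.1) has a unique maximal solution. It is $C^1$ in time with values in $C_0\cap L^2$, lies in the domain of $A$, depends continuously on $\varphi$, and exists as long as it stays bounded. Comparison with the linear equation gives $|u|\le C\langle x\rangle^{-N-\theta}$ on compact time intervals.

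### 2.1. The bubble

Let $U(y):=c_N\langle y\rangle^{-n/2}$ be normalized by $AU=U^{p_*}$. The operator $\mathcal L:=A-p_*U^{p_*-1}$ is self-adjoint on $L^2$, with essential spectrum $[0,\infty)$. Its eigenfunctions belong to every Sobolev space $H^s$. We use two known facts.

* The function $U$ minimizes the Sobolev quotient [L]. Hence $\mathcal L$ has exactly one negative eigenvalue $-\lambda_*$. It is simple and has a radial eigenfunction $Y$.
* The bounded solutions to $\mathcal L\phi=0$ are spanned by $Z_0:=\frac n2U+y\cdot\nabla U$ and $\partial_1U,\dots,\partial_NU$ [DDS].

**Lemma 2.1.** (a) *$|Y|+|\nabla Y|\le C\langle y\rangle^{-n}$.*

(b) *Let $\phi$ be a mild solution to $\partial_t\phi+\mathcal L\phi=0$ for $t\le0$ with $|\phi|\le C\langle y\rangle^{-4}$. If $\phi(0)$ is orthogonal to $Y$ and $\ker\mathcal L$, then $\phi(0)=0$.*

**Proof.** We have $A^{-1}\langle y\rangle^{-s-\theta}\le C\langle y\rangle^{-\min\{s,n\}}$ for $0<s\ne n$. By iteration, a bounded function $\phi^*\ge0$ with
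$$\phi^*\le CA^{-1}(\langle y\rangle^{-2\theta}\phi^*)+C\langle y\rangle^{-n}$$
satisfies $\phi^*\le C\langle y\rangle^{-n}$. Since $Y=(A+\lambda_*)^{-1}(p_*U^{p_*-1}Y)$, this applies to $|Y|$ and then to $|\nabla Y|$.

By Duhamel's formula from $t=-\infty$, it also applies to $\sup_t|\phi(\cdot,t)|$. Thus $\phi$ is bounded in $L^2$, and the spectral theorem gives
$$\|\phi(0)\|_2^2=(\phi(-t),e^{-t\mathcal L}\phi(0))\to0\quad\text{as }t\to\infty.\qquad\Box$$

### 2.2. Blocks

A *cell* is a finite product of closed Euclidean balls. Let $(X,H)$ be a continuous vector field and a continuous function on a cell $K$, and let $(\tilde X,\tilde H)$ be such a pair on a manifold.

We say that $(\tilde X,\tilde H)$ *contains $(X,H)$ on $K$ with error $\eta$* if the manifold has a smoothly embedded cell $K\times B^+\times B^-$ of full dimension, called a *block*, with the following properties.

* For some $a\in\mathbb R$ and $b,c>0$ we have $|c\tilde X_K-X(x)|<\eta$ and $|a+b\tilde H-H(x)|<\eta$ on the block. Here $x$ is the $K$-coordinate and $\tilde X_K$ is the $K$-component.
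* $\tilde X$ points strictly outward on the boundary of each ball in $B^+$, and strictly inward on the boundary of each ball in $B^-$.

This relation is stable under uniformly small changes of $(\tilde X,\tilde H)$. It is also transitive. Indeed, a block is itself a cell, and a third pair that contains $(\tilde X,\tilde H)$ on it with sufficiently small error contains $(X,H)$ with error $\eta$.

The next lemma is a standard construction in singular perturbation theory.

**Lemma 2.2.** *Let $P,Q,y_0$ be smooth and $H$ continuous. Assume that, for $x\in K$, $Q(x,y_0(x))=0$ and $\mathcal A(x):=\partial_yQ(x,y_0(x))$ has no eigenvalue on the imaginary axis. Consider*
$$x'=P(x,y)+o(1),\qquad\varepsilon y'=Q(x,y)+o(1),\tag{2.1}$$
*together with a function $H(x,y)+o(1)$, where the errors tend to $0$ as $\varepsilon\to0$ uniformly near the graph of $y_0$.*

*For every $\eta>0$ and all small $\varepsilon$, this pair contains $\big(P(x,y_0(x)),H(x,y_0(x))\big)$ on $K$ with error $\eta$. The block is independent of $\varepsilon$, and its defining inequalities hold along every $C^1$ path satisfying (2.1).*

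**Proof.** The unstable and stable bundles of $\mathcal A$ over $K$ are trivial. Equip them with the squared norms $\int_0^\infty|e^{\mp t\mathcal A(x)}y|^2dt$, and let $y^\pm$ be the components of $y-y_0(x)$ in smooth orthonormal frames. Then
$$\pm\varepsilon\,(|y^\pm|^2)'\ge c|y^\pm|^2-C(|y^+|+|y^-|)^3-o(1),$$
since the derivatives of $y_0$ and of the frames contribute $O(\varepsilon)$. Take for $B^\pm$ balls of the same small radius, and then take $\varepsilon$ small. $\Box$

We often use that the product of a positive definite matrix and an invertible symmetric matrix has only real nonzero eigenvalues.

## 3. Reduction to a particle system

Consider finitely many particles with signs $\sigma_j=\pm1$, scales $\mu_j>0$ and distinct positions $\xi_j\in\mathbb R^N$. Set
$$
\Phi(\mu,\xi):=\sum_j\log\mu_j+\frac2n\sum_{i<j}\sigma_i\sigma_j\Big(\frac{\mu_i\mu_j}{|\xi_i-\xi_j|^2}\Big)^{n/2}.
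$$
The particle system is
$$\partial_{\mu_j}\Phi=0,\qquad\mu_j^{\theta-2}(\xi_j'+\xi_j)=\partial_{\xi_j}\Phi.\tag{3.1}$$

Let a compact group $G\subset O(N)$ permute the labels, with $\sigma_{\gamma j}=\chi(\gamma)\sigma_j$ for a character $\chi$. A configuration is *symmetric* if $\mu_{\gamma j}=\mu_j$ and $\xi_{\gamma j}=\gamma\xi_j$ for all $\gamma\in G$. A function is symmetric if $v\circ\gamma=\chi(\gamma)v$. Fix a compact set $\mathcal K$ of symmetric configurations, no two of which differ by a relabeling.

In this section $N$ and $\mathcal K$ are fixed and $p\uparrow p_*$. Put $I:=c_N\int U^{p_*}$ and $c_0:=nI/2$, and define $R\to\infty$ and $\beta$ by
$$
IR^{-n}=\frac{p_*-p}{p_*+1}\int U^{p_*+1},\qquad\beta:=\frac{c_0R^{-n-2}}{\|\partial_1U\|_2^2}.
$$
We write $u(x,t)=e^{-\theta\beta s/(p-1)}v(e^{-\beta s}x,s)$, where $e^{\theta\beta s}=1+\theta\beta t$. After applying the scaling symmetry of (1.1), this is (1.3) with $\tau=\theta\beta s$, up to a fixed dilation and a constant factor. The equation becomes
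$$\mathcal Pv=f(v),\qquad\mathcal P:=\partial_s+A-\beta\mathcal D,\qquad\mathcal D:=\tfrac\theta{p-1}+y\cdot\nabla.$$

With $y_j:=y-R\xi_j$, set
$$U_j:=\mu_j^{-n/2}U(y_j/\mu_j),\qquad Y_j:=\mu_j^{-n/2}Y(y_j/\mu_j),\qquad\mathcal U:=\sum_j\sigma_jU_j,$$
$$Z_{j,0}:=\mu_j\partial_{\mu_j}U_j,\qquad Z_{j,l}:=-\partial_lU_j\quad(1\le l\le N).$$
We measure the remainder by
$$
\Psi:=R^{-n-\frac\theta2}\sum_j\min\Big\{\Big(\frac{|y_j|}R\Big)^{-4},\Big(\frac{|y_j|}R\Big)^{-\frac{3n}4}\Big\},\qquad M:=R^{4-n-\frac\theta2},\qquad\bar\Psi:=\min\{\Psi,M\}.
$$
Thus $\bar\Psi$ is comparable to $M\varrho^{-4}(1+\varrho/R)^{4-3n/4}$, where $\varrho:=\min_j\langle y_j\rangle$.

Let $\mathcal B$ be the set of symmetric continuous functions $v=\mathcal U+w$ with
$$
(\mu,\xi)\in\mathcal K,\qquad(w,Z_{j,l})=0,\qquad|w|\le\bar\Psi,\qquad|\nu_j|\le R^{1-n},\tag{3.2}
$$
where $\nu_j:=\sigma_j(w,Y_j)$. We have $\|\bar\Psi\|_2\to0$, and the Gram matrix of the $Z_{j,l}$ and $Y_j$ is diagonal up to $O(R^{\theta-n})$. By the implicit function theorem in the variables $(\mu,R\xi)$, the parameters are uniquely determined by $v\in\mathcal B$. They extend as $C^1$ functions to an $L^2$ neighborhood of $\mathcal B$, and are symmetric when $v$ is.

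**Lemma 3.1.** *For large $R$ there is a continuous family of functions in $\mathcal B\cap C_c^\infty$, supported in a fixed ball, with arbitrarily prescribed $(\mu,\xi)\in\mathcal K$ and $G$-invariant $\nu$, $|\nu_j|\le R^{1-n}$, and with $|w|\le R^{-1}\bar\Psi$.*

**Proof.** Multiply $\mathcal U+\sum a_{j,l}Z_{j,l}+\sum a_jY_j$ by a radial cutoff at a radius $R'\gg R$. The conditions on $(w,Z_{j,l})$ and $(w,Y_j)$ determine the coefficients uniquely, so the function is symmetric. The coefficients are $O(R^{1-n})$. Hence
$$|w|\le C(R^{1-n}+\mathbf 1_{\{|y|\ge R'\}})\varrho^{-n}\le R^{-1}\bar\Psi$$
if $R'$ is large enough. $\Box$

**Proposition 3.1.** *Let $v$ be a solution with initial function as in Lemma 3.1, and assume $v(s)\in\mathcal B$ for $0\le s\le s_1$. Write $'=\beta^{-1}d/ds$ and $c_1:=\|Z_0\|_2^2/\|\partial_1U\|_2^2$. Then, as $R\to\infty$, uniformly in $v$ and $0\le s\le s_1<\infty$,*
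$$
c_1R^{-2}\mu_j^{\theta-2}\mu_j'=\partial_{\mu_j}\Phi+o(1),\qquad\mu_j^{\theta-2}(\xi_j'+\xi_j)=\partial_{\xi_j}\Phi+o(1),\tag{3.3}
$$
$$\frac{d\nu_j}{ds}=\lambda_*\mu_j^{-\theta}\nu_j+O(R^{-n}),\tag{3.4}$$
$$|w|\le\tfrac12\bar\Psi.\tag{3.5}$$

**Proof.** Put $m_{j,0}:=\beta(\mu_j'/\mu_j+1)$, $m_{j,l}:=\beta R(\xi_j'+\xi_j)_l$ and $E:=f(\mathcal U)-\sum\sigma_jU_j^{p_*}$. Since $\frac\theta{p-1}-\frac n2=O(R^{-n})$,
$$
\mathcal Pw=f(\mathcal U+w)-f(\mathcal U)+E-\sum_{j,l}\sigma_jm_{j,l}Z_{j,l}+O(R^{-2n}\varrho^{-n}).\tag{3.6}
$$
Let $\iota=0$ if $l=0$ and $\iota=1$ otherwise, so that $|Z_{j,l}|\le C\langle y_j\rangle^{-n-\iota}$. Let $\Omega_j:=\{|y_j|\le cR\}$, with $c$ so small that $\sum_{i\ne j}U_i\le U_j/4$ there.

*Step 1: the interaction.* In $\Omega_j$, Taylor's formula gives
$$
E=\sigma_j(U_j^p-U_j^{p_*})+p_*U_j^{p_*-1}\sum_{i\ne j}\sigma_iU_i-\sum_{i\ne j}\sigma_iU_i^{p_*}+O(R^{-2n}\varrho^{n-2\theta}).\tag{3.7}
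$$
Outside these balls $|E|\le C\varrho^{-np}$. Hence
$$|E|\le CR^{-n}\varrho^{-2\theta}(1+\varrho/R)^{-n+\theta/2},\qquad\|E\|_1\le CR^{-\theta}.\tag{3.8}$$

The complement of $\Omega_j$ and the remainder in (3.7) therefore contribute $O(R^{-n-\iota-\theta})$ to $(E,Z_{j,l})$. So does the third term in (3.7); for $l\ge1$ we first subtract its value at $y_j=0$, using that $Z_{j,l}$ is odd.

The first term contributes nothing for $l\ge1$. For $l=0$ we use
$$(U_j^p-U_j^{p_*},Z_{j,0})=\frac{\mu_j\partial_{\mu_j}}{p+1}\int U_j^{p+1}=c_0R^{-n}(1+o(1)).$$
In the second term we expand $U_i$ at $y_j=0$ to order $\iota$, and apply dominated convergence with the majorant $\langle y_j\rangle^{-n-2\theta}$. Since $\int U_j^{p_*}=\mu_j^{n/2}\int U^{p_*}$ and $U_i\sim c_N\mu_i^{n/2}|y_i|^{-n}$ in $\Omega_j$, we obtain
$$
\begin{aligned}
\sigma_j(E,Z_{j,0})&=c_0R^{-n}\big(\mu_j\partial_{\mu_j}\Phi+o(1)\big),\\
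\sigma_j(E,Z_{j,l})&=c_0R^{-n-1}\big((\partial_{\xi_j}\Phi)_l+o(1)\big),\qquad l\ge1.
\end{aligned}\tag{3.9}
$$

*Step 2: proof of (3.3) and (3.4).* Since $|\mathcal U|+|w|\le C\varrho^{-3n/4}$,
$$|f(\mathcal U+w)-f(\mathcal U)|\le C\varrho^{-5\theta/4}|w|.\tag{3.10}$$
Let $\mathcal N_j:=f(\mathcal U+w)-f(\mathcal U)-p_*U_j^{p_*-1}w$. Then $\|\mathcal N_j\|_{L^1(\{\varrho\le R\})}\le CR^{-3\theta/4}$, and $|\mathcal N_j|\le CR^{-n-7\theta/4}(\varrho/R)^{-3n/4}$ where $\varrho\ge R$. In $\Omega_j$ we have $|w|=o(U_j)$, and hence
$$|\mathcal N_j|\le C\varrho^{n-2\theta}(R^{-n}+|w|)|w|\le CR^{-2n}\varrho^{n-2\theta}(R/\varrho)^8.$$
Using the last bound in $\Omega_j$ and the first two outside, we get $(\mathcal N_j,Z_{j,l})=O(R^{-n-\iota-3\theta/4})$.

By orthogonality and integration by parts,
$$(\partial_sw-\beta\mathcal Dw,Z_{j,l})=O\big(M(|m|+\beta R)\big).$$
Since $AZ_{j,l}=p_*U_j^{p_*-1}Z_{j,l}$, testing (3.6) with $Z_{j,l}$ gives
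$$\|Z_{j,l}\|_2^2\,m_{j,l}=\sigma_j(E,Z_{j,l})+o(R^{-n-\iota})+O(R^{4-n}|m|).$$
With (3.9), this yields first $m_{j,l}=O(R^{-n-\iota})$ and then (3.3). By Lemma 2.1 (a), the error estimates with $\iota=0$ also hold with $Y_j$ in place of $Z_{j,l}$. This proves (3.4).

By (3.8) and (3.10), we now also have
$$|\mathcal Pw|\le C\big(\varrho^{-\theta/4}+R^{-\theta/2}\big)\varrho^{-\theta}\Psi.\tag{3.11}$$

*Step 3: for each fixed $L$, $w=o(M)$ uniformly on $\{\varrho\le L\}$.* Otherwise there are solutions with $R\to\infty$, times $s_R$ and an index $j$ such that $\sup_{|y_j|\le L}|w(s_R)|\ge cM$. Define
$$
\phi_R(x,t):=M^{-1}e^{-\frac{\theta\beta s}{p-1}}w\big(e^{-\beta s}(x+R\xi_j(s_R)),s_R+s\big),\qquad e^{\theta\beta s}=1+\theta\beta t,\quad-s_R\le s\le0.
$$
On bounded time intervals, $\phi_R$ and $(\partial_t+A)\phi_R$ are bounded, and $\mu_j$ and $R\xi_j$ vary by $o(1)$. The last three terms in (3.6) are $o(M)$, and the initial value of $\phi_R$ tends to $0$ uniformly.

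By Duhamel's formula, a subsequence converges locally uniformly. Up to the scaling by $\lim\mu_j(s_R)$, the limit $\phi$ solves $\partial_t\phi+\mathcal L\phi=0$ and satisfies $|\phi|\le C\langle x\rangle^{-4}$ and $\phi(0)\ne0$. Moreover, $\phi(0)$ is orthogonal to $Y$ and $\ker\mathcal L$, because $R^{1-n}=o(M)$ and
$$\int_{|y_j|>r}\varrho^{-4}\langle y_j\rangle^{-n}dy\le C(r^{\theta-4}+R^{\theta-4}).$$
If $s_R$ is bounded, then $\phi$ has zero initial value and vanishes. If $s_R\to\infty$, then $\phi(0)=0$ by Lemma 2.1 (b). Both cases give a contradiction.

*Step 4: proof of (3.5).* For $0<\gamma<n$ we have $A|y|^{-\gamma}=c_\gamma|y|^{-\gamma-\theta}$ with $c_\gamma>0$. Hence
$$
\mathcal P|y_j|^{-\gamma}\ge\Big(c_\gamma|y_j|^{-\theta}+\beta\Big(\gamma-\frac\theta{p-1}\Big)-\frac{C\beta R}{|y_j|}\Big)|y_j|^{-\gamma}.
$$
For $|y_j|\ge1$, the last two terms in the bracket are $O(\beta R)=o(R^{-\theta})$. For $\gamma=3n/4$ and $|y_j|\ge C'R$ their sum is positive. At a given point with $\varrho\ge2$, replace each minimum in $\Psi$ by the power that attains it there. The resulting function $\tilde\Psi\ge\Psi$ satisfies $\tilde\Psi=\Psi$ and $\mathcal P\tilde\Psi\ge c\varrho^{-\theta}\Psi$ at that point.

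Fix $L$ large, then take $R$ large, and let $\varepsilon>0$. Suppose that $\pm w$ reaches $\frac12\Psi+\varepsilon e^s$. There is a first touching point, since $w$ vanishes at infinity. It has $s>0$ by Lemma 3.1, and $\varrho>L$ by Step 3. The maximum principle gives $\pm\mathcal Pw\ge\frac c2\varrho^{-\theta}\Psi$ there, contradicting (3.11).

Thus $|w|\le\Psi/2$. Since $\Psi\le M$ for $\varrho>L$, this and Step 3 imply (3.5). $\Box$

## 4. The limit of large dimension

### 4.1. The configurations

Fix $k\ge3$. For a vertex $\mathsf v\in\{\pm1\}^3$, let $\mathbf e_i(\mathsf v)$ be the unit vector $\mathsf v/\sqrt3$ in the $i$-th factor of $(\mathbb R^3)^k$, and put $\mathbf e_i:=\mathbf e_i(1,1,1)$. The *parity* of $\mathsf v$ is $\mathsf v_1\mathsf v_2\mathsf v_3$. Let $\chi(\mathsf v)$ be the parity if $\theta\le1$, and let $\chi(\mathsf v)=1$ if $\theta>1$.

Particles are grouped into *sites*, and sites into the following *types*. The real coefficients $z,z'$ depend only on the type.

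| Type | Sites | Center of a site | Sign |
|---|---|---|---|
| base $B_i$, $1\le i\le k$ | $\mathsf v$ | $z\,\mathbf e_i(\mathsf v)$ | $\chi(\mathsf v)$ |
| cap $C_i$, $1\le i\le k$ | $\mathsf v$ | $z\,\mathbf e_i(\mathsf v)$ | $-\chi(\mathsf v)$ |
| link $c=(i,j,l)$, $i<j$, $l=1,2,3$ | $(\mathsf v,\mathsf v')$ of equal parity | $z\,\mathbf e_i(\mathsf v)+z'\mathbf e_j(\mathsf v')$ | $-\chi(\mathsf v)$ |

For a type $a$, let $z_a$ be the center of the site with $\mathsf v=\mathsf v'=(1,1,1)$. We attach to $a$ a finite set $\Sigma_a$ of unit vectors with minimal distance $\kappa_a$.

* For a base, $\Sigma_a$ is a centered regular simplex with $m_a\ge3$ vertices. Then $\kappa_a^2=2+2/(m_a-1)$.
* For a cap or a link, $\Sigma_a$ consists of any number of mutually orthogonal copies of $S\cup(-S)$, where $S$ is such a simplex. Then $\kappa_a^2=2-2/(m_a-1)$.

Each site has its own copy of $\Sigma_a$, in a subspace orthogonal to $(\mathbb R^3)^k$ and to the subspaces of all other sites. Its particles are located at
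$$\text{(center of the site)}+r_a\omega,\qquad\omega\in\Sigma_a,\quad r_a>0.$$
All this takes place in a fixed space $\mathbb R^{N_1}$, and we take $N>N_1$.

Let $G$ be generated by $O(N-N_1)$, the symmetry groups of the individual copies of $\Sigma_a$, and the $k$-tuples of signed permutation matrices that either all preserve or all reverse parity. These $k$-tuples also permute the sites and their subspaces. The group $G$ is transitive on the particles of each type. The stabilizer of a particle fixes exactly the span of $\omega$ and of the vectors $\mathbf e_i(\mathsf v)$, $\mathbf e_j(\mathsf v')$ occurring in its center. Hence $(\mu_a,r_a,z_a)$ are coordinates on an open set of symmetric configurations. The label of a particle can be read off from its position.

### 4.2. Linkages

The *contacts* $e$ are the following classes of pairs of particles:

* those in adjacent sites of $B_i$ (the *edge* of $B_i$);
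* those in the sites $\mathsf v$ of $B_i$ and $\mathsf v$ of $C_i$;
* those in the site $(\mathsf v,\mathsf v')$ of a link $(i,j,l)$ and the site $\mathsf v$ of $B_i$, and likewise for the site $\mathsf v'$ of $B_j$.

For two distinct sites of types $a,b$ whose centers are at distance $\ell$, put
$$q:=\log\frac{\kappa_a\kappa_br_ar_b}{r_a^2+r_b^2+\ell^2}.$$
For a contact $e$, denote this function by $q_e$ and the product of the two signs by $\sigma_e$. Let $W_a$ be the number of particles of type $a$, and define
$$
g:=\sum_aW_a(\kappa_ar_a)^{\theta-2}(dr_a^2+|dz_a|^2),
$$
$$
\alpha:=\sum_aW_a\big(d\log r_a-(\kappa_ar_a)^{\theta-2}(r_a\,dr_a+z_a\cdot dz_a)\big).
$$

The *linkage* is the set $\mathcal M:=\{q_e=0\text{ for all }e\}$. Where the $dq_e$ are independent, there are a unique vector field $X_{\mathcal M}$ tangent to $\mathcal M$ and unique *stresses* $F_e$ such that
$$g(X_{\mathcal M},\cdot)=\alpha-\sum_eF_e\,dq_e.\tag{4.1}$$
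Set $H_{\mathcal M}:=-\log\min_a\kappa_ar_a$. We call such a point *admissible* if the following hold.

* **(A1)** $q<0$ for all pairs of distinct sites that are not in contact.
* **(A2)** $\sigma_eF_e<0$ for all $e$, and $\sum_{e\ni a}F_e>W_a$ for all $a$, an edge being counted twice.
* **(A3)** The quadratic form $\sum_{e=\{a,b\}}F_e(t_a-t_b)^2-2\sum_aW_at_a^2$ is nondegenerate.

**Proposition 4.1.** *Let $K\subset\mathcal M$ be an embedded cell of full dimension consisting of admissible points, and let $\eta>0$. For all large $N$, the equation $\partial_\mu\Phi=0$ on symmetric configurations has a smooth branch $\mu(\xi)$ with nondegenerate Hessian in $(\mu_a)$ such that system (3.1) on this branch, together with $-\log\min_a\mu_a$, contains $(X_{\mathcal M},H_{\mathcal M})$ on $K$ with error $\eta$.*

**Proof.** Use coordinates $(x,(q_e))$ near $K$, with $x\in\mathcal M$. Put $q_e=y_e/n$ and $\mu_a=\kappa_ar_ae^{\lambda_a/n}$. By (A1), for bounded $(\lambda,y)$,
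$$\Phi=\sum_aW_a\log(\kappa_ar_a)+n^{-1}\Theta(\lambda,y)+O(e^{-cn}),$$
together with derivatives, where
$$\Theta:=\sum_a(W_a\lambda_a+2M_ae^{\lambda_a})+2\sum_{e=\{a,b\}}\sigma_eM_e\,e^{(\lambda_a+\lambda_b+y_e)/2}.$$
Here $M_e$ counts the pairs in $e$, and $M_a$ counts the pairs at minimal distance inside the sites of type $a$.

Let $\tilde F_e:=-\partial_{y_e}\Theta$. Then
$$\partial_{\lambda_a}\Theta=W_a+2M_ae^{\lambda_a}-\sum_{e\ni a}\tilde F_e.$$
By (A2) there are unique smooth $\lambda_0(x),y_0(x)$ with $\partial_\lambda\Theta=0$ and $\tilde F=F(x)$. At these points, $\partial_\lambda^2\Theta$ is one half of the form in (A3). The implicit function theorem gives the branch near this graph for large $n$, and the branch converges as $n\to\infty$.

The full Hessian of $\Theta$ is diagonal and invertible in the variables $\lambda_a$ and $\lambda_a+\lambda_b+y_e$. Hence its Schur complement is invertible. In other words, $\partial_y\tilde F$ is symmetric and invertible on the limiting branch.

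On the branch, (3.1) reads $g(\xi',\cdot)=\alpha-\sum\tilde F_e\,dq_e+o(1)$. By (4.1),
$$n^{-1}y'=-\mathcal G(x)(\tilde F-F(x))+o(1),$$
where $\mathcal G$ is the positive definite Gram matrix of the $dq_e$ with respect to $g^{-1}$. At $y=y_0(x)$ the limiting equation for $x$ is $x'=X_{\mathcal M}(x)$. Lemma 2.2 completes the proof. $\Box$

## 5. Construction of universal linkages

The aim of this section is the following result.

**Proposition 5.1.** *Let $X,H,K$ be as in Theorem 1.2 and let $\eta>0$. There is a linkage such that $(X_{\mathcal M},H_{\mathcal M})$ contains $(X,H)$ on $K$ with error $\eta$, with a block consisting of admissible points.*

Formula (4.1) makes sense for real weights $W_a\ge0$, as long as $g$ is positive definite on $T\mathcal M$. The field and the stresses depend continuously on the weights. The field and admissibility depend only on their ratios.

With the $\kappa_a$ fixed, we may take as many copies in the caps and links as we like. It therefore suffices to prove the proposition with $W_{B_i}=0$ and arbitrary positive real weights for the other types, provided that $g>0$ on $T\mathcal M$.

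### 5.1. A Euclidean limit

Let $h>0$ be small and let $\ell_c,w_c>0$ be parameters. Set
$$
L_{B_i}=\tfrac23,\qquad L_{C_i}=-\tfrac23+h^2,\qquad L_c=-\tfrac16+\tfrac14h^2\ell_c^2,
$$
$$W_{B_i}=0,\qquad W_{C_i}=1,\qquad W_c=2\sqrt2\,hw_c.$$
For $\delta\to0$, choose the integers $m_a$ so that $\kappa_a^2=2(1+\delta^2L_a^\delta)$ with $L_a^\delta\to L_a$. Define $r_*$ by $2^{(\theta-2)/2}r_*^\theta=1$, and write
$$r_a=r_*(1+\delta\rho_a),\qquad z_a=\delta r_*\zeta_a,\qquad\mathbf x_a:=\rho_a\mathbf e_0+\zeta_a,$$
where $\mathbf e_0$ is an auxiliary unit vector orthogonal to $(\mathbb R^3)^k$.

Put $\hat q:=\delta^{-2}q$, $\hat g:=\delta^{-2}g$ and $\hat\alpha:=\delta^{-2}\alpha$. Direct calculation gives
$$d\hat\alpha=(2-\theta)\,\delta\,\varpi,\tag{5.1}$$
where $\hat q,\hat g,\hat\alpha,\varpi$ extend smoothly in $(\delta,L^\delta)$ to $\delta=0$. At $\delta=0$, with $V(\mathbf x):=\frac12(\theta\rho^2+|\zeta|^2)$ and $\mathcal V:=\sum W_aV(\mathbf x_a)$,
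$$
\begin{gathered}
\hat q=\tfrac12(L_a+L_b-|\mathbf x_a-\mathbf x_b|^2),\qquad\hat g=\sum W_a|d\mathbf x_a|^2,\\
\hat\alpha=-d\mathcal V,\qquad\varpi=\sum W_a\,d\rho_a\wedge dV(\mathbf x_a).
\end{gathered}\tag{5.2}
$$
In $\hat q$ one uses the centers of the two sites concerned. For an edge, the squared distance is $\frac43|\zeta_{B_i}|^2$.

At $\delta=0$ the linkage is parametrized locally by $y\in\mathbb R^k$ and angles $\phi_i,\phi_c$:
$$\mathbf x_{B_i}=hy_i\mathbf e_0+\mathbf e_i,\qquad\mathbf x_{C_i}=\mathbf x_{B_i}+h(\cos\phi_i\,\mathbf e_i+\sin\phi_i\,\mathbf e_0),$$
$$
\mathbf x_c=\frac{\mathbf x_{B_i}+\mathbf x_{B_j}}2+\frac h2\sqrt{\ell_c^2-(y_i-y_j)^2}\,\Big(\cos\phi_c\,\frac{\mathbf e_i+\mathbf e_j}{\sqrt2}+\sin\phi_c\,\mathbf e_c'\Big).
$$
Here $|y_i-y_j|<\ell_c$, and $\mathbf e_c'=\mathbf e_0+O(h)$ is the unit vector in $\operatorname{span}\{\mathbf e_0,\mathbf e_i,\mathbf e_j\}$ orthogonal to $\mathbf e_i+\mathbf e_j$ and to $\mathbf x_{B_i}-\mathbf x_{B_j}$. The constraints are independent, since no link is collinear with its two bases. We have
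$$V(\mathbf x_{C_i})=\tfrac12+h\cos\phi_i+\tfrac{h^2}2\big(\theta(y_i+\sin\phi_i)^2+\cos^2\phi_i\big),$$
$$V(\mathbf x_c)=\tfrac14+\tfrac h{2\sqrt2}\sqrt{\ell_c^2-(y_i-y_j)^2}\,\cos\phi_c+O(h^2).$$
Thus $\mathcal V$ has nondegenerate critical angles
$$\phi_i=h\theta y_i+O(h^2),\qquad\phi_c=O(h).\tag{5.3}$$

Insert these angles. Then $h^{-2}\mathcal V$, up to an additive constant, and $h^{-3}\varpi$ extend smoothly to $h=0$, with values
$$
\mathcal V_0=\frac\theta2|y|^2+\sum_cw_c\sqrt{\ell_c^2-(y_i-y_j)^2},\qquad\varpi_0=\sum_{i<j}f_{ij}(y_i-y_j)\,dy_i\wedge dy_j,\tag{5.4}
$$
where
$$f_{ij}(\Delta):=\sum_{c=(i,j,l)}w_c\,\Delta\,(\ell_c^2-\Delta^2)^{-1/2}.$$
The caps do not contribute to $\varpi$, because each depends on a single variable $y_i$. Also $h^{-2}\hat g\to|dy|^2$.

### 5.2. A degenerate equilibrium

We call a homogeneous quadratic map $Q$ of a vector space into itself *$D$-free* if there are vectors $a_1,\dots,a_D$ such that the $a_i$ and the values $Q(a_i,a_j)$, $i\le j$, of its polar form are linearly independent. This is an open condition.

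In the next lemma, $f_{ij},f_{ij}',f_{ij}''$ are evaluated at $\Delta_{ij}:=\bar y_i-\bar y_j$. We put $f_{ji}:=-f_{ij}$ and $S_{ij}:=f_{ij}/\Delta_{ij}$. The standard basis of $\mathbb R^k$ is $(e_i)$, and $\mathbf 1:=\sum e_i$.

**Lemma 5.1.** *Let $D\ge1$. There exist $k$, a unit vector $\bar y\perp\mathbf 1$ with $\bar y_1<\dots<\bar y_k$, numbers $\ell_c>|\Delta_{ij}|$ and weights $w_c=\bar w_c>0$ with the following properties. Let $P$ be the orthogonal projection onto $\mathbb E:=\{\mathbf 1,\bar y\}^\perp$.*

(i) *$d\mathcal V_0(\bar y)=0$, the Hessian of $\mathcal V_0$ at $\bar y$ has kernel $\mathbb E$, and $\varpi_0(\bar y)$ vanishes on $\mathbb E\times\mathbb E$.*

(ii) *The linear map $w\mapsto(f_{ij},f'_{ij},f''_{ij})_{i<j}$ is invertible.*

(iii) *$\sum_{i<j}S_{ij}(t_i-t_j)^2<2|t|^2$ for $t\ne0$. Each number $1-\sum_{j\ne i}S_{ij}$ is positive if $\theta\le1$ and negative if $\theta>1$.*

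(iv) *$Q_0(x):=\frac12\sum_{i<j}f''_{ij}(x_i-x_j)^2P(e_i-e_j)$ is $D$-free on $\mathbb E$.*

**Proof.** Let $r:=D(D+1)/2$. Take $k\ge2+D+r$, with $\theta(k-1)/k>1$ if $\theta>1$, and take any $\bar y$ as stated.

For a fixed pair $i<j$, put $s_c:=(\ell_c^2-\Delta_{ij}^2)^{-1}$ and $T_m:=\sum_lw_cs_c^{m+1/2}$. Then
$$f_{ij}=\Delta_{ij}T_0,\qquad f'_{ij}=T_0+\Delta_{ij}^2T_1,\qquad f''_{ij}=3\Delta_{ij}(T_1+\Delta_{ij}^2T_2).$$
Any $T_0,T_1>0$ are attained with three distinct $s_c$ and positive weights. Then (ii) follows from the Vandermonde determinant. For small $\gamma>0$ we may therefore prescribe
$$f'_{ij}=\frac\theta k-\gamma\bar y_i\bar y_j,\qquad S_{ij}=f'_{ij}-\frac\gamma k.$$
Since $\theta<2$, this gives (iii).

Using $\sum\bar y_i=0$ and $|\bar y|=1$, we find
$$-\partial_i\mathcal V_0(\bar y)=-\theta\bar y_i+\sum_jf_{ij}=0,$$
$$-D^2\mathcal V_0(\bar y)(t,t)=-\theta|t|^2+\sum_{i<j}f'_{ij}(t_i-t_j)^2=-\frac\theta k(\mathbf 1\cdot t)^2+\gamma(\bar y\cdot t)^2,$$
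$$\varpi_0(\bar y)=\frac{\theta-\gamma}k(\bar y\cdot dy)\wedge(\mathbf 1\cdot dy)-\gamma\Big(\sum\bar y_i^2dy_i\Big)\wedge(\bar y\cdot dy).$$
This proves (i).

By (ii), $f''$ can still vary in an open set. Property (iv) holds outside an algebraic set of values of $f''$, so it suffices to find one real $f''$ for which it holds. Choose $r$ pairs for which the vectors $b_l=P(e_i-e_j)$ are independent. Put $f''_{ij}=2$ for these pairs and $0$ otherwise, so that $Q_0(x)=\sum_l(b_l\cdot x)^2b_l$.

Since $\dim\mathbb E\ge r+D$, there is a linear map $T:\mathbb R^D\to\mathbb E$ such that the $(b_l\cdot Tx)^2$ form a basis of the quadratic forms on $\mathbb R^D$, and the component of $T$ orthogonal to all $b_l$ is injective. The columns of $T$ are the required vectors. $\Box$

**Lemma 5.2.** *Let $D\ge1$. There exist a $D$-free quadratic map $Q$ and a nonzero linear form $\lambda$ on $\mathbb E$ with the following property. For every affine map $\mathsf A:\mathbb E\to\mathbb E$, every embedded cell of full dimension in $\mathbb E$ and every $\eta>0$, some linkage contains $(\mathsf A+Q,\lambda)$ on this cell with error $\eta$, with an admissible block.*

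**Proof.** We use the data of Lemma 5.1. For fixed $h$ and small $\delta$, the linkage is a smooth perturbation of the one at $\delta=0$, and we keep $(y,\phi)$ as coordinates on it.

*Step 1: unfolding.* Put $\mathsf u:=Py$. Let $\mathsf n$ consist of the angles and the components of $y$ along $\mathbf 1$ and $\bar y$. For small $h>0$ and $w$ near $\bar w$, the Hessian of $\mathcal V$ in $\mathsf n$ is nondegenerate, by (5.3) and Lemma 5.1 (i). Hence, for small $\delta$, the equation $\hat\alpha(\partial_{\mathsf n})=0$ defines a graph $\Gamma$ over a neighborhood of $\mathsf u=0$. Let $\mathsf a(\mathsf u)$ be the pullback of $\hat\alpha$ to $\Gamma$, and set
$$
\mathcal J:=\big(h^{-2}\mathsf a(0),\ h^{-2}\operatorname{Sym}D\mathsf a(0),\ h^{-3}\varpi|_\Gamma(0)\big)\in\mathbb E^*\times S^2\mathbb E^*\times\Lambda^2\mathbb E^*.
$$
At $\delta=0$ this map extends smoothly to $h=0$, by (5.4). By Lemma 5.1 (i) it vanishes at $h=0$, $w=\bar w$.

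We claim that $\partial_w\mathcal J$ is onto there. Let $b\in\mathbb E$, let $S=PSP$ be symmetric, and let $B=PBP$ be antisymmetric. By Lemma 5.1 (ii) we can vary $w$ so that
$$\dot f_{ij}=\frac{b_i-b_j}k+B_{ij},\qquad\dot f'_{ij}=-e_i\cdot Se_j.$$
Then $-\nabla\mathcal V_0(\bar y)$ changes by $b$, and $-D^2\mathcal V_0(\bar y)$ changes by $S$. Thus $\Gamma$ still passes through $\bar y$ with tangent space $\mathbb E$, and $\mathcal J$ changes by $(b,S,B)$. This proves the claim.

Consequently, for small $h>0$ there is $w^h\to\bar w$ such that, at $\delta=0$, $\mathcal J=0$ and $\partial_w\mathcal J$ is onto. The point $o\in\Gamma$ over $\mathsf u=0$ is then a critical point of $\mathcal V$, and its $y$-coordinate tends to $\bar y$.

At $\delta=0$ and $w=w^h$, let $g_0$ be the restriction of $\hat g$ to $T_o\Gamma\cong\mathbb E$, and put
$$Q(x):=\tfrac12g_0^{-1}D^2\mathsf a(0)(x,x),\qquad\lambda:=-d\rho_{C_1}|_{T_o\Gamma}.$$
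At $h=0$ the graph $\Gamma$ is tangent to the kernel of the Hessian at a critical point. Its curvature therefore does not affect the cubic part of $\mathcal V_0|_\Gamma$, and $Q\to Q_0$ as $h\to0$. Also $h^{-1}\lambda(x)\to-x_1$, which is a nonzero form on $\mathbb E$ because the $\bar y_i$ are distinct. So $Q$ is $D$-free and $\lambda\ne0$ for small $h$.

*Step 2: admissibility.* We check the conditions at $o$, for $\delta=0$ and small $h$.

A tangent vector of length zero for $\hat g$ fixes all caps and links, and can move a base only along $\mathbf e_0$. The contact with a link forbids this motion, since
$$(\mathbf x_c-\mathbf x_{B_i})\cdot\mathbf e_0=\tfrac h2(y_j-y_i)+O(h^2)\ne0.$$
Thus $\hat g>0$ on $T_o\mathcal M$.

Condition (A1) is automatic for two sites that are not bases, because $L_a+L_b<0$. As $h\to0$, the squared distance from a base site to a site not in contact with it is at least $2$, $4/3$ or $7/6$, according as the latter is a base, a cap or a link. The corresponding limits of $L_a+L_b$ are $4/3$, $0$ and $1/2$. This proves (A1).

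By (4.1) and (5.2), each cap or link $a$ satisfies
$$\sum_{e=\{a,b\}}F_e(\mathbf x_a-\mathbf x_b)=W_a\nabla V(\mathbf x_a).$$
Hence the stress of a cap is $h^{-1}(1+o(1))$, and both stresses of a link $c$ tend to $2\bar w_cs_c^{1/2}>0$. The $\mathbf e_i$-component of the equation for $B_i$ then gives
$$\tfrac43F_{\text{edge of }B_i}\to1-\sum_{j\ne i}S_{ij}.$$
By Lemma 5.1 (iii) and the choice of $\chi$, all stresses have the signs required in (A2). The inequalities $\sum_{e\ni a}F_e>W_a$ hold because the stresses of the caps tend to infinity and $W_c\to0$.

In the form (A3), eliminate the variables of the caps and links by completing squares. The pivots are nonzero, and the remaining form tends to
$$\sum_{i<j}S_{ij}(t_i-t_j)^2-2|t|^2.$$
This is negative definite by Lemma 5.1 (iii), which proves (A3).

We now fix $h$. All these properties persist near $o$ for small $\delta$ and $w$ near $w^h$.

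*Step 3: the dynamics.* Let $\varepsilon:=\delta^2$. By (5.1), the antisymmetric part of $D\mathsf a(0)$ is a fixed nonzero multiple of $(2-\theta)\delta\,\varpi|_\Gamma(0)$. Since $\theta\ne2$, $\varepsilon/\delta\to0$ and $\partial_w\mathcal J$ is onto, we can choose $w\to w^h$ as $\delta\to0$ so that
$$\mathsf a(0)=\varepsilon^2g_0\mathsf A(0),\qquad D\mathsf a(0)=\varepsilon g_0D\mathsf A.$$
Then, locally uniformly in $x$,
$$\mathsf a(\varepsilon x)=\varepsilon^2g_0\big(\mathsf A(x)+Q(x)+o(1)\big).$$

Shift $\mathsf n$ so that $\Gamma=\{\mathsf n=0\}$. On $\Gamma$ the component $\hat\alpha_{\mathsf n}$ vanishes, so (5.1) gives $\partial_{\mathsf n}\hat\alpha_{\mathsf u}=O(\delta)$ there. At $\mathsf u=0$, the matrix $\partial_{\mathsf n}\hat\alpha_{\mathsf n}$ tends to an invertible symmetric matrix $S_*$.

Put $\mathsf u=\varepsilon x$ and $\mathsf n=\varepsilon^2z$. The field $\varepsilon^{-1}X_{\mathcal M}$ becomes
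$$
\begin{pmatrix}x'\\ \varepsilon z'\end{pmatrix}=\hat g(o)^{-1}\begin{pmatrix}g_0(\mathsf A(x)+Q(x))\\ S_*z\end{pmatrix}+o(1).
$$
The fast matrix is a positive definite block of $\hat g(o)^{-1}$ multiplied by $S_*$. Where the fast component vanishes, the slow component is $\mathsf A(x)+Q(x)$.

Finally, by (5.3) and $\bar y_1<0$, the smallest $\rho_a$ at $o$ is attained only at $a=C_1$. Hence
$$(\delta\varepsilon)^{-1}(H_{\mathcal M}-\text{const})\to\lambda(x).$$
Lemma 2.2 gives the block. It shrinks to $o$ as $\delta\to0$, so it is admissible by Step 2. $\Box$

**Proof of Proposition 5.1.** By approximation, we may assume that $X=\sum X_\gamma x^\gamma$ and $H=\sum H_\gamma x^\gamma$ are polynomials. Put $z_\gamma:=x^\gamma$ for $|\gamma|\le1$. Introduce new variables $\hat z$ and $z_\gamma$, for $|\gamma|\ge2$ up to the maximal degree, and consider
$$
x'=\sum X_\gamma z_\gamma,\qquad\varepsilon z_\gamma'=-z_\gamma+x_iz_{\gamma-e_i},\qquad\varepsilon\hat z'=-\hat z+\sum H_\gamma z_\gamma,
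$$
where $i=i(\gamma)$ satisfies $\gamma_i\ge1$. By Lemma 2.2, this system, together with the function $\hat z$, contains $(X,H)$ with arbitrarily small error. By transitivity we may thus assume that $X=\mathsf A_1+Q_1$ on $\mathbb R^D$, with $\mathsf A_1$ affine and $Q_1$ homogeneous quadratic, and that $H=x_1$.

We now argue as in [V]. Take $Q$ and $\lambda$ from Lemma 5.2. The independence condition in the definition of $D$-freeness is open and depends only on the span of the $a_i$. Hence there is a linear map $T:\mathbb R^D\to\mathbb E$ whose columns satisfy it and for which $\lambda(Tx)=x_1$. By independence, there is a linear map $\Pi:\mathbb E\to\mathbb R^D$ with
$$\Pi T=\mathrm{id},\qquad\Pi Q(Tx)=Q_1(x).$$
Write the points of $\mathbb E$ as $Tx+z$ with $z\in\ker\Pi$, and set $\mathsf A(Tx+z):=T\mathsf A_1(x)-z/\varepsilon$. Then $\mathsf A+Q$ reads
$$x'=\mathsf A_1(x)+\Pi Q(Tx+z),\qquad\varepsilon z'=-z+O(\varepsilon).$$
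By Lemma 2.2, $(\mathsf A+Q,\lambda)$ contains $(X,H)$ with arbitrarily small error. Lemma 5.2 and transitivity complete the proof. $\Box$

## 6. Proofs of the main results

**Proof of Theorem 1.2.** Let $0<\eta_1<\eta$ be small; it is fixed below in terms of $X$, $K$, $\Lambda$ and $\eta$. By Propositions 5.1 and 4.1, for all large $N$, system (3.1) on a nondegenerate branch contains $(X,H)$ with error $\eta_1$.

Apply Lemma 2.2 to (3.3) over the resulting block, with $\mu$ as the fast variable. The fast matrix is a positive diagonal matrix multiplied by the Hessian of $\Phi$ in $(\mu_a)$. We obtain a cell
$$\mathcal K=K\times B^+\times B^-$$
of symmetric configurations, independent of $R$. For large $R$, every path in $\mathcal K$ satisfying (3.3) crosses $\partial B^+$ strictly outward and $\partial B^-$ strictly inward. After a constant change of the time unit, it also satisfies
$$|x'-X(x)|<\eta_1.\tag{6.1}$$

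Define $\mathcal B$ by (3.2), and let $\pi$ be the $K$-coordinate. On $\mathcal B$,
$$\log\|v\|_\infty=\log c_N-\tfrac n2\log\min_j\mu_j+o(1),$$
which gives (1.4).

Adjoin to $B^+$ the intervals $|\nu_a|\le R^{1-n}$, one for each type. By (3.4), their endpoints are also crossed strictly outward. By (3.5), the bound $|w|\le\bar\Psi$ is never saturated. Here $\|w/\bar\Psi\|_\infty$ is continuous in time and in the data of Lemma 3.1, because $w$ decays faster than $\bar\Psi$. Hence a solution starting from these data exists and stays in $\mathcal B$ until it reaches $\partial K$ or $\partial B^+$.

(a) Since $X$ points strictly inward, for small $\eta_1$ the solution cannot leave through $\partial K$. Fix the initial $K$-coordinate, put the $B^-$-coordinate equal to $0$, and let the $B^+$-coordinate vary.

Suppose that all these solutions reach $\partial B^+$. By transversality, the first time at which they do so depends continuously on the data. The exit point then defines a retraction of $B^+$ onto its boundary, contradicting Brouwer's theorem. Thus one solution stays in $\mathcal B$ forever. It is global and satisfies (6.1).

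(b) Let $\Xi_t$ be the flow of $X$. On $E^u$ and $E^s$ use the norms $|z|_\pm^2:=\int_0^\infty|D\Xi_{\mp t}z|^2dt$. They are uniformly equivalent to the Euclidean norm, and $\pm\frac d{dt}|z|_\pm^2=|z|^2$ along the linearized flow. For small $r$, independent of the orbit, the map
$$(\varsigma,z^+,z^-)\mapsto x_*(\varsigma)+z^++z^-,\qquad z^+\in E^u_{x_*(\varsigma)},\quad z^-\in E^s_{x_*(\varsigma)},\quad|z^\pm|_\pm\le r,$$
is a local diffeomorphism into $\operatorname{int}K$, with uniformly bounded inverse derivative. Lift a path satisfying (6.1) to these coordinates. Taylor's formula and the invariance of the splitting give
$$\varsigma'=1+O(r^2+\eta_1),\qquad\pm\big(|z^\pm|_\pm^2\big)'=\varsigma'|z^\pm|^2+O\big(r(r^2+\eta_1)\big).$$

Take $r$ small and $\eta_1\le r^2$. Then $|z^+|_+=r$ is crossed strictly outward, and $|z^-|_-=r$ strictly inward. Using an orthonormal frame along the orbit, adjoin the ball $|z^+|_+\le r$ to $B^+$. Start with $\varsigma=0$ and $z^-=0$, and repeat the argument in (a). We obtain a global solution whose lifted path stays in the tube forever. This proves (b).

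Returning to the normalization (1.3) changes only $\mathcal B$ and the constants $a,c,C$. $\Box$

**Proof of Theorem 1.1.** Let $q\ge6/\eta$ be a power of $2$. An iterate of Smale's horseshoe diffeomorphism of the sphere has a hyperbolic set conjugate to the full shift on the symbols $\{1/q,2/q,\dots,1\}$ [S]. Take its suspension with return time $1/q$, and embed the suspension manifold in some $\mathbb R^d$. Extend the vector field so that the normal directions are contracted. The suspended set $\Lambda$ is then hyperbolic in $\mathbb R^d$.

Define $H$ on $\Lambda$ as follows. Along the orbit with itinerary $(\omega_l)$, it equals $\omega_l$ at time $l/q$ and is affine between these times. This function is continuous, and we extend it to a ball $K$ containing $\Lambda$ in its interior.

Given $\psi$, choose symbols with $|\omega_l-\psi(l/q)|\le1/q$ for $l\ge0$. The corresponding orbit satisfies
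$$|H(x_*(\varsigma))-\psi(\varsigma)|\le2/q\le\eta/3,\qquad\varsigma\ge0.$$
Apply Theorem 1.2 (b) with an accuracy $\eta'\le\eta/3$ such that $H$ varies by at most $\eta/3$ over distances at most $\eta'$. Since $X,K,H,\Lambda$ and $\eta'$ do not depend on $\psi$, the assertion follows from (1.4). $\Box$

**Proof of Corollary 1.1.** Take the solution just constructed, with $\eta=1/4$ and $\psi(\varsigma)=\sin^2\varsigma$. There is $T>0$ such that $\log\|v(\tau)\|_\infty$ oscillates by at least $b/2$ on every interval of length $T$.

We have $|v|\le C\langle y\rangle^{-3n/4}$, and Duhamel's formula gives equicontinuity. Hence the orbit is relatively compact in $C_0$. By continuous dependence, every orbit in its $\omega$-limit set has the same oscillation, so none is stationary. Finally, a continuous functional attains its minimum on this compact invariant set, and it cannot decrease strictly along the orbit of a minimum point. $\Box$

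## References

[BLR] A. Bahri, Y. Li and O. Rey, On a variational problem with lack of compactness: the topological effect of the critical points at infinity, Calc. Var. Partial Differential Equations 3 (1995), 67–93.

[CDW] T. Cazenave, F. Dickstein and F. B. Weissler, Universal solutions of a nonlinear heat equation on $\mathbb R^N$, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 2 (2003), 77–117.

[CDM] C. Cortázar, M. del Pino and M. Musso, Green's function and infinite-time bubbling in the critical nonlinear heat equation, J. Eur. Math. Soc. 22 (2020), 283–344.

[CMM] R. Côte, Y. Martel and F. Merle, Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations, Rev. Mat. Iberoam. 27 (2011), 273–302.

[DDS] J. Dávila, M. del Pino and Y. Sire, Nondegeneracy of the bubble in the critical case for nonlocal equations, Proc. Amer. Math. Soc. 141 (2013), 3865–3870.

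[DSWW] B. Deng, Y. Sire, J. Wei and K. Wu, Classification of blow-ups and monotonicity formula for half Laplacian nonlinear heat equation, arXiv:2002.01138.

[EK] M. Escobedo and O. Kavian, Variational problems related to self-similar solutions of the heat equation, Nonlinear Anal. 11 (1987), 1103–1133.

[IK] K. Ishige and T. Kawakami, Refined asymptotic expansions of solutions to fractional diffusion equations, arXiv preprint (2021).

[IKK] K. Ishige, T. Kawakami and K. Kobayashi, Asymptotics for a nonlinear integral equation with a generalized heat kernel, J. Evol. Equ. 14 (2014), 749–777.

[IKM] K. Ishige, T. Kawakami and H. Michihisa, Asymptotic expansions of solutions of fractional diffusion equations, SIAM J. Math. Anal. 49 (2017), 2167–2190.

[Kav] O. Kavian, Remarks on the large time behaviour of a nonlinear diffusion equation, Ann. Inst. H. Poincaré Anal. Non Linéaire 4 (1987), 423–452.

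[Kaw] T. Kawanago, Asymptotic behavior of solutions of a semilinear heat equation with subcritical nonlinearity, Ann. Inst. H. Poincaré Anal. Non Linéaire 13 (1996), 1–15.

[KM] K. Kim and F. Merle, Rigidity results in multi-bubble dynamics for non-radial energy-critical heat equation, arXiv:2601.12517.

[L] E. H. Lieb, Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities, Ann. of Math. 118 (1983), 349–374.

[MSWZZ] M. Musso, Y. Sire, J. Wei, Y. Zheng and Y. Zhou, Infinite time blow-up for the fractional heat equation with critical exponent, arXiv:1805.01911.

[P] P. Poláčik, High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations, J. Differential Equations 119 (1995), 24–53.

[PY] P. Poláčik and E. Yanagida, On bounded and unbounded global solutions of a supercritical semilinear heat equation, Math. Ann. 327 (2003), 745–771.

[SWWY] Y. Sire, J. Wei, K. Wu and Z. Ye, Giga–Kohn-type results for the fully fractional heat equation, arXiv:2607.16785.

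[S] S. Smale, Differentiable dynamical systems, Bull. Amer. Math. Soc. 73 (1967), 747–817.

[T] T. Tao, On the universality of potential well dynamics, Dyn. Partial Differ. Equ. 14 (2017), 219–238.

[TL] F. Torres de Lizaur, Chaos in the incompressible Euler equation on manifolds of high dimension, Invent. Math. 228 (2022), 687–715.

[V] S. Vakulenko, Navier–Stokes equations under Marangoni boundary conditions generate all hyperbolic dynamics, arXiv:1511.02047.

[VZ] J. L. Vázquez and E. Zuazua, Complexity of large time behaviour of evolution equations with bounded data, Chinese Ann. Math. Ser. B 23 (2002), 293–310.
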